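\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\aa{\boldsymbol a}\def\bb{\boldsymbol b}\def\dd{\boldsymbol d}
\def\II{\mathcal I}\def\W{\mathsf W}\def\Xn{X^{(n)}}
\def\la{\lambda}\def\om{\omega}\def\de{\delta}\def\e{\varepsilon}\def\vp{\varphi}
\def\su{\subseteq}\def\sm{\setminus}\def\es{\varnothing}\def\pa{\partial}
\def\d{\,{\rm d}}\def\one{\mathbf 1}\def\Cov{\mathsf{Cov}}
\renewcommand\le{\leqslant}\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\keywords{multiparameter persistence, functional central limit theorem, stabilization, continuum percolation}
\subjclass[2020]{60F17; 60D05; 60G55; 55N31}

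\begin{document}

\title[Persistent Betti numbers beyond the percolation threshold]{Functional asymptotic normality of multiparameter persistent Betti numbers beyond the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Statistical tests based on persistent Betti numbers call for a central limit theorem that covers all filtration parameters at once. For the marked \v Cech and multicover filtrations of a Poisson process in $\R^d$, Botnan and Hirsch proved such a theorem when the radii stay below the percolation threshold and the marks have a H\"older continuous distribution function.

We remove the condition on the marks in every degree, and the percolation condition in degrees $0$ and $d-1$. In the plane, this gives uniform convergence to a Gaussian process without any restriction. In the intermediate degrees and at any intensity, we prove convergence in every $L^p$ with $p<\infty$, and uniform convergence outside a parameter set of arbitrarily small measure. For Betti curves, we show that the functional limit theorem holds on all intervals exactly when the limiting mean curve is differentiable. The main new tools are polynomial stabilization bounds that need no percolation assumption.
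\end{abstract}

\maketitle

\section{Introduction}

Persistent homology describes a point cloud by the holes that open and close as balls around the points grow. Often the radius is not the only parameter of interest. One may discard the points whose measurement exceeds a threshold, which gives the \emph{marked \v Cech bifiltration}. One may also suppress outliers by keeping only the region covered by at least $k$ balls, which gives the \emph{multicover bifiltration}. The standard summary of such filtrations is the family of persistent Betti numbers, also called the rank invariant. Most test statistics involve a continuum of these numbers, so their calibration rests on a functional central limit theorem (CLT).

At fixed parameters, asymptotic normality for Poisson input is known at all radii \cite{ysa,hst,kp,bh,tada}. There are also CLTs for the total lifetime \cite{sy}, and a functional CLT for the Euler characteristic, which is a local statistic \cite{to}. In contrast, the process-level results for Betti numbers that we know of all exclude long-range connections in some way. They treat small radii \cite{ot}, planar features of bounded size \cite{bchs}, windows growing in only one direction \cite{kh}, or Gaussian fields under a percolation assumption \cite{hl}.

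The closest result is due to Botnan and Hirsch \cite[Theorem 3.5]{bh}. They prove a functional CLT for a model containing both bifiltrations above. They assume that the union of balls is subcritical for continuum percolation, and that the distribution function of the marks is $5/8$-H\"older continuous. Their simulations suggest that normality persists at larger radii.

We prove functional CLTs for their model at all radii and for all mark distributions. In degrees $0$ and $d-1$ the convergence is uniform on the whole index set, critical parameters included. This settles the planar case. In the other degrees the convergence holds in $L^p$ on the whole index set, and it is uniform after deleting a set of arbitrarily small measure. We do not know whether this deletion can be avoided. For Betti curves, however, we find a necessary and sufficient condition.

The tightness proofs in \cite{kh,bh} use cumulant expansions, which need fast decay of correlations. We use chaining instead, for which a slow polynomial rate of stabilization is enough. To obtain such a rate, we attach to a box a random variable of surface order that changes whenever the effect of an added point is not determined near the box. The probability of this event is then controlled by the derivative of an expectation with respect to the intensity. Integration bounds the derivative on average, in every degree. In degrees $0$ and $d-1$, a semiconvexity estimate bounds it at every intensity.

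Several of these ideas have predecessors. The averaged bound is a quantitative relative of the argument that free and wired states agree for almost all parameters \cite[Chapter 4]{grimmett}. The semiconvexity estimate recasts the uniqueness argument of Aizenman, Kesten and Newman \cite{akn}. See \cite{cerf} for the resulting two-arm bound on lattices, and \cite{cs} for a logarithmic bound in the Boolean model and its use in normal approximation. Our moment inequality is a Poisson version of an inequality of Ivanisvili, van Handel and Volberg \cite{ivv}, and the approximation by independent blocks follows Trinh \cite{trinh}.

Section \ref{mod_sec} introduces the model, Section \ref{res_sec} states the results, and Section \ref{conc_sec} discusses what remains open. Sections \ref{prel_sec}--\ref{curve_sec} contain the proofs.

\section{Model}\label{mod_sec}

We use the combined model of \cite{bh}. Fix $d\ge2$, a real number $T\ge1$ and an integer $K\ge1$. Let $X$ be a Poisson process in $\R^d$ of intensity $\la>0$, with iid marks in $[0,T]$. The mark distribution is arbitrary. A \emph{configuration} $\om$ is a locally finite set of marked points. Geometric operations refer to the locations. We write $\Xn:=X\cap[0,n]^d$ and $Q_R(x):=x+[-R,R]^d$, and $B(x,r)$ is the closed Euclidean ball. The origin, equipped with an independent mark, is denoted by $o$.

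The index set $\mathcal S:=[0,T]\times[0,T]\times\{1,\dots,K\}$ carries the product order, with the order of the last factor reversed. For a finite configuration $\om$ and $\aa=(r,m,k)\in\mathcal S$, put
$$U_{\aa}(\om):=\big\{y\in\R^d\colon B(y,r)\text{ contains at least $k$ points of $\om$ with mark at most $m$}\big\}.$$
Let $\II:=\{(\bb,\dd)\in\mathcal S^2\colon\bb\le\dd\}$. We write its elements as $t=(\bb,\dd)$, where $\bb=(b_1,b_2,k_{\mathsf b})$ and $\dd=(d_1,d_2,k_{\mathsf d})$. The \emph{persistent Betti numbers} in degree $q$ are
\begin{equation}\label{def_eq}
\beta^t(\om)=\beta_q^t(\om):=\operatorname{rank}\big(H_q(U_{\bb}(\om))\to H_q(U_{\dd}(\om))\big),
\end{equation}
with coefficients in $\Z/2$. They vanish for $q\ge d$, so we fix $0\le q\le d-1$.

In \cite{bh} these numbers are defined through the nerve of the cover of $U_{\aa}$ by $k$-fold intersections of balls. The definitions agree by the functorial nerve theorem \cite{bkrr}: a finite union of compact convex sets has the homology of its nerve, naturally with respect to inclusions and refinement maps. The choice $k=1$ gives the marked \v Cech bifiltration, and $m=T$ gives the multicover bifiltration.

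Our object of study is the process
$$\zeta_n^t:=n^{-d/2}\big(\beta^t(\Xn)-\E[\beta^t(\Xn)]\big),\qquad t\in\II.$$

\section{Main results}\label{res_sec}

\subsection{Functional asymptotic normality}
We say that the \emph{uniform CLT holds on $I\su\II$} if $(\zeta_n^t)_{t\in I}$ converges weakly in $\ell^\infty(I)$, in the sense of \cite[Section 1.5]{vw}, to a tight centered Gaussian process with covariance $\lim_n\Cov(\zeta_n^t,\zeta_n^{t'})$. The uniform topology is finer than the Skorokhod topology used in \cite{bh}. We call $(\la,T)$ \emph{subcritical} if $\la$ is smaller than the critical intensity for percolation of balls of radius $T$.

\begin{theorem}[Uniform asymptotic normality of the rank invariant]\label{main_thm}
Let $\la,T,K$ and the mark distribution be arbitrary.
\begin{enumerate}
\item If $q\in\{0,d-1\}$, the uniform CLT holds on $\II$. In particular, for $d=2$ it holds in every degree.
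\item If $(\la,T)$ is subcritical, the uniform CLT holds on $\II$ in every degree.
\item If $d=3$, the uniform CLT holds on $\{\bb=\dd\}$ in every degree.
\end{enumerate}
If the mark distribution has no atoms, the limits have continuous paths.
\end{theorem}

Part (2) is \cite[Theorem 3.5]{bh} without the condition on the marks. Parts (1) and (3) also drop the percolation condition. The next result drops both conditions in all dimensions and degrees. For $\theta\in[0,1]$, let $\theta t$ be the index obtained from $t$ by multiplying the radii $b_1,d_1$ by $\theta$.

\begin{theorem}[Functional asymptotic normality in every degree]\label{all_thm}
Let $d,q,\la,T,K$ and the mark distribution be arbitrary.
\begin{enumerate}
\item For every $\e>0$, the uniform CLT holds on a deterministic Borel set $I_\e\su\II$ such that $\{\theta\in[0,1]\colon\theta t\notin I_\e\}$ has Lebesgue measure at most $\e$ for every $t\in\II$.
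\item For every finite Borel measure $\mu$ on $\II$ and every $1\le p<\infty$, the process $\zeta_n$ converges in distribution in $L^p(\mu)$ to a centered Gaussian element.
\end{enumerate}
\end{theorem}

The measure $\mu$ may be singular. For example, the total persistence along an increasing path $\aa\colon[0,1]\to\mathcal S$ equals $\int_0^1\beta^{(\aa(u),\aa(u))}\d u$. Hence, finitely many such total persistences are jointly asymptotically normal.

\subsection{Rates of stabilization}
For a functional $F$ of finite configurations, put $D_xF(\om):=F(\om\cup\{x\})-F(\om\sm\{x\})$. Following \cite{py}, we call $x$ \emph{$R$-stable for $F$ in $\om$} if $D_xF(\om')$ has the same value for all finite $\om'$ that agree with $\om$ in $Q_R(x)$. The probability
$$\pi_R(t)=\pi_R^\la(t):=\P\big(o\text{ is not $R$-stable for $\beta^t$ in }X\big)$$
is nonincreasing in $R$.

\begin{theorem}[Polynomial stabilization]\label{stab_thm}
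There is $C=C(d,q,\la,T,K)$ such that the following hold for all $R\ge1$ and $t\in\II$.
\begin{enumerate}
\item We have $\pi_R(t)\le CR^{-1/2}$ if $q\in\{0,d-1\}$, or if $(\la,T)$ is subcritical, or if $d=3$ and $\bb=\dd$.
\item In all cases, $\int_0^1\pi_R(\theta t)\d\theta\le CR^{-1}$.
\end{enumerate}
\end{theorem}

\subsection{Betti curves}
Fix $k$, and write $\beta^r$, $\zeta_n^r$, $\pi_R(r)$ for the quantities with $\bb=\dd=(r,T,k)$. Thus $\beta^r$ is the $q$th Betti number of the $k$-cover at radius $r$. It involves neither the marks nor $T$, so we may consider all $r\ge0$.

\begin{theorem}[Criterion for Betti curves]\label{curve_thm}
Let $d,q,k,\la$ be arbitrary. The limit $\bar\beta(r):=\lim_nn^{-d}\E[\beta^r(\Xn)]$ exists, and the set $\mathcal E\su(0,\infty)$ where it is not differentiable is at most countable. Let $0\le r_0<r_1<\infty$.
\begin{enumerate}
\item If $[r_0,r_1]\cap\mathcal E=\es$, the uniform CLT holds on $[r_0,r_1]$, with a continuous limit.
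\item If $(r_0,r_1)\cap\mathcal E\ne\es$, then $(\zeta_n)_n$ is not tight in the Skorokhod space $D[r_0,r_1]$.
\item If $\pi_R(r)\to0$ as $R\to\infty$, then $r\notin\mathcal E$.
\end{enumerate}
\end{theorem}

Krebs and Polonik \cite[Theorem 1]{kp} state that the persistent Betti numbers of the unmarked \v Cech filtration of a homogeneous Poisson process are strongly stabilizing, for every intensity, every degree $q\le d-1$ and every pair of radii. That is, almost surely the origin is $R$-stable for some finite $R$. For $k=1$ this gives $\pi_R(r)\to0$, so parts (3) and (1) yield the following.

\begin{corollary}[\v Cech Betti curves]
For $k=1$ and all $d,q,\la$, the Betti curve satisfies the uniform CLT on every compact interval.
\end{corollary}

This corollary is the only statement here that depends on \cite{kp}. We quote their theorem and have not rederived it for $1\le q\le d-2$.

\section{Conclusion and perspective}\label{conc_sec}

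Percolation does not obstruct the functional CLT in the plane, nor in the extreme degrees of any dimension. One case is left open: uniform convergence on all of $\II$ when $1\le q\le d-2$ and $(\la,T)$ is not subcritical. It would follow from a pointwise version of Theorem \ref{stab_thm}(2). By Theorem \ref{curve_thm}(2), any proof must show in particular that the limiting Betti curves of the $k$-covers have no kinks.

\section{Tools for the asymptotic results}\label{prel_sec}

Constants $C$ may depend on $d,q,\la,T,K$ and on moment orders, but not on $n,R,t$. In an integral $\int\cdots\d x$, the mark of $x$ is integrated against the mark distribution. For a fixed number of points, all counts below are semialgebraic functions of the points and the index. Failure of stability is therefore a countable union of semialgebraic conditions \cite{bpr}. In particular, $\pi_R^\la(t)$ is a Borel function of $(\la,t)$.

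\subsection{Ranks}
It is convenient to use a nerve for which all maps are inclusions. Let $r(\vp)$ be the radius of the smallest ball containing a finite set $\vp$. For $\aa=(r,m,k)$, let $L_{\aa}(\om)$ be the complex of all $\sigma=\{\vp_0,\dots,\vp_j\}$ with $\vp_i\su\om$ and $k\le\#\vp_i\le K$, whose \emph{support} $\vp=\bigcup_i\vp_i$ satisfies $r(\vp)\le r$ and has all marks at most $m$. This is the nerve of the cover of $U_{\aa}$ by the sets $\bigcap_{x\in\vp_i}B(x,r)$. So we may replace $U$ by $L$ in \eqref{def_eq}.

Write $C_q,Z_q,B_q$ for chains, cycles and boundaries, with $B_{-1}=0$. We have $\beta^t=\dim Z_q(L_{\bb})-\dim(C_q(L_{\bb})\cap B_q(L_{\dd}))$, and hence
\begin{equation}\label{rank_eq}
\beta^t=\dim\big(C_q(L_{\bb})+B_q(L_{\dd})\big)-\dim B_{q-1}(L_{\bb})-\dim B_q(L_{\dd}).
\end{equation}
Let $\W(\om)$ be any of these three spaces. It is spanned by \emph{generators} of the form $\sigma$ or $\pa\sigma$. Here $\sigma$ is a simplex of dimension at most $q+1$, whose support has diameter at most $2T$ and at most $h:=K(q+2)$ points. Whether $\sigma$ gives a generator does not depend on the other points of $\om$.

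Let $\W_x$ be the span of the generators of $\W(\om\cup\{x\})$ that come from simplices with $x$ in their support. It depends only on $x$ and $\om\cap B(x,2T)$. The number of such simplices is at most $Y_x/3$, where
$$Y_x=Y_x(\om):=3\,\#\big((\om\cup\{x\})\cap B(x,2T)\big)^h.$$
All moments of $Y_o(X)$ are finite. The next lemma adapts \cite[Lemma 5.3]{hst}.

\begin{lemma}[Weak stabilization]\label{weak_lem}
For finite $\om$ we have $|D_x\beta^t(\om)|\le Y_x$ and
\begin{equation}\label{cost_eq}
D_x\dim\W(\om)=\dim\W_x-\dim\big(\W_x\cap\W(\om\sm\{x\})\big).
\end{equation}
For every configuration $\om$ there is $R$ such that $D_x\dim\W(\om\cap\Lambda)$ is the same for all bounded $\Lambda\supseteq Q_R(x)$. Consequently, there is a random variable $\Delta^t$ with
$$w_R(t):=\sup_{\Lambda\supseteq Q_R(o)}\|D_o\beta^t(X\cap\Lambda)-\Delta^t\|_2\to0\qquad(R\to\infty),$$
where $\Lambda$ runs over bounded Borel sets.
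\end{lemma}
\begin{proof}
The identity $\W(\om\cup\{x\})=\W(\om\sm\{x\})+\W_x$ gives \eqref{cost_eq} and the bound. For $\Lambda\supseteq B(x,2T)$, the space $\W_x$ is fixed and finite-dimensional, and the intersection in \eqref{cost_eq} increases with $\Lambda$. So it is eventually constant. Dominated convergence gives the last claim.
\end{proof}

\subsection{Poisson functionals}
Let $\Lambda$ be bounded and $\eta:=X\cap\Lambda$. For $\psi$ and $F$ growing at most polynomially in the number of points, the Mecke and Russo formulas read \cite[Chapters 4 and 19]{lp}
\begin{equation}\label{russo_eq}
\E\sum_{x\in\eta}\psi(x,\eta)=\la\int_\Lambda\E[\psi(x,\eta\cup\{x\})]\d x,\qquad\frac{\rm d}{{\rm d}\la}\E[F(\eta)]=\int_\Lambda\E[D_xF(\eta)]\d x.
\end{equation}
For $0<u<1$, attach to the points of $\eta$ independent variables $\xi_x^u$, equal to $1/u$ with probability $u$ and to $-1/(1-u)$ otherwise. They are centered, and $\|\xi^u\|_p\le u^{1/p-1}+(1-u)^{1/p-1}$ is integrable in $u$.

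\begin{lemma}[Randomization]\label{rand_lem}
Let $2\le p<\infty$. Let $F$ have polynomial growth and take values in a finite-dimensional real space with a seminorm $|\cdot|$. Then
\begin{equation}\label{rand_eq}
\big\|\,|F(\eta)-\E F(\eta)|\,\big\|_p\le\int_0^1\Big\|\,\Big|\sum_{x\in\eta}\xi_x^uD_xF(\eta)\Big|\,\Big\|_p\d u.
\end{equation}
For real-valued $F$ it follows that, with $C$ depending only on $p$,
\begin{equation}\label{mom_eq}
\|F(\eta)-\E F(\eta)\|_p^2\le C\Big\|\sum_{x\in\eta}(D_xF(\eta))^2\Big\|_{p/2}.
\end{equation}
\end{lemma}
\begin{proof}
Passing to a quotient, we may assume that $|\cdot|$ is a norm. Let $G$ be a bounded functional with values in the dual space. Let $\eta_0,\eta_1,\eta_2$ be independent marked Poisson processes in $\Lambda$ with intensities $u\la$, $(1-u)\la$, $(1-u)\la$. Put $\eta=\eta_0\cup\eta_1$ and $\eta'=\eta_0\cup\eta_2$. The covariance identity \cite[Theorem 20.2]{lp}, applied in each coordinate, states that
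$$\E\langle F(\eta)-\E F(\eta),G(\eta)\rangle=\int_0^1\la\int_\Lambda\E\big\langle D_xF(\eta),G(\eta'\cup\{x\})-G(\eta')\big\rangle\d x\d u.$$
Apply the Mecke formula for $\eta_0$ to the term with $G(\eta'\cup\{x\})$, and the one for $\eta_1$ to the term with $G(\eta')$. The integrand in $u$ becomes
$$\E\Big\langle\frac1u\sum_{x\in\eta_0}D_xF(\eta)-\frac1{1-u}\sum_{x\in\eta_1}D_xF(\eta),\,G(\eta')\Big\rangle.$$
Since $\eta_0$ is a $u$-thinning of $\eta$, the first argument has the law of $\sum_x\xi_x^uD_xF(\eta)$. Moreover, $\eta'$ has the law of $\eta$. H\"older's inequality and duality give \eqref{rand_eq}.

For real numbers $a_x$, the Marcinkiewicz--Zygmund and Minkowski inequalities give
\begin{equation}\label{mz_eq}
\Big\|\sum_x\xi_x^ua_x\Big\|_p\le C\|\xi^u\|_p\Big(\sum_xa_x^2\Big)^{1/2}.
\end{equation}
Using this conditionally on $\eta$ proves \eqref{mom_eq}.
\end{proof}

\section{Proof of Theorem \ref{stab_thm}}\label{stab_sec}

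Put $V_{\aa}:=\R^d\sm U_{\aa}$. Let $(A,A_0)$ be one of the four pairs
\begin{equation}\label{pairs_eq}
(U_{\dd},\es),\quad(U_{\dd},U_{\bb}),\quad(V_{\bb},\es),\quad(V_{\bb},V_{\dd}).
\end{equation}
Call a set \emph{blank} if it is disjoint from $A_0$. Let $F_{A,A_0}(\om)$ be the number of blank connected components of $A(\om)$. We need two estimates.

\begin{proposition}[Stabilization of component counts]\label{comp_prop}
For $R\ge3T$ and each pair in \eqref{pairs_eq},
$$\P\big(o\text{ is not $4R$-stable for $F_{A,A_0}$ in }X\big)\le CR^{-1/2}.$$
\end{proposition}

\begin{proposition}[Stabilization of ranks]\label{rank_prop}
For $R\ge3T$ and each space $\W$ in \eqref{rank_eq},
$$\int_0^\la\P_{\la'}\big(o\text{ is not $4R$-stable for $\dim\W$ in }X\big)\d\la'\le CR^{-1},$$
where the subscript indicates the intensity.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{stab_thm}]
We may assume that $R\ge12T$.

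\smallskip\noindent\textbf{Part (1).} The number $\beta_0^t$ counts the components of $U_{\dd}$ that meet $U_{\bb}$. By Alexander duality, $\beta_{d-1}^t$ is the rank of $\widetilde H_0(V_{\dd})\to\widetilde H_0(V_{\bb})$. This is one less than the number of components of $V_{\bb}$ that meet $V_{\dd}$. Thus
$$\beta_0^t=F_{U_{\dd},\es}-F_{U_{\dd},U_{\bb}},\qquad\beta_{d-1}^t=F_{V_{\bb},\es}-F_{V_{\bb},V_{\dd}}-1,$$
and Proposition \ref{comp_prop} settles $q\in\{0,d-1\}$.

If $d=3$ and $\bb=\dd$, then $\beta_1^t=\beta_0^t+\beta_2^t-\chi(L_{\bb})$. The Euler characteristic $\chi$ is an alternating count of simplices, so every point is $2T$-stable for it. This settles the third case.

Finally, $\beta^t$ is additive over the components of the union of balls of radius $T$. So $o$ is $R$-stable if its component in $\bigcup_{y\in X\cup\{o\}}B(y,T)$ lies in $Q_{R-T}(o)$. For subcritical $(\la,T)$, this fails with probability at most $Ce^{-R/C}$ \cite[Section 10.1]{penrose}. By monotonicity, the same bound holds at all smaller intensities.

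\smallskip\noindent\textbf{Part (2).} Dilating space by $1/\theta$ gives
$$\pi_R^\la(\theta t)=\pi_{R/\theta}^{\la\theta^d}(t)\le\pi_R^{\la\theta^d}(t),\qquad0<\theta\le1.$$
Choose $\theta_0\in(0,1)$ such that $(\la\theta_0^d,T)$ is subcritical. The integral over $[0,\theta_0]$ is at most $Ce^{-R/C}$. The integral over $[\theta_0,1]$ is at most $C\int_0^\la\pi_R^{\la'}(t)\d\la'$. By \eqref{rank_eq} and Proposition \ref{rank_prop}, this is at most $C/R$.
\end{proof}

In the next two subsections, $Q:=Q_{2R}(o)$ and $Q^\circ$ is its interior.

\subsection{Proof of Proposition \ref{comp_prop}}
A \emph{boundary component} is a component of $A\cap Q$ that meets $\pa Q$. Let $N(\om)$ be the number of blank boundary components. It depends only on $\om\cap Q_{2R+T}(o)$. We use two geometric facts.

\smallskip\noindent\textbf{(G1)} At intensities up to $e\la$, the expected number of components of $A\cap Q$ that meet a given cube of side at most $2T+3$ is at most $C$. The same holds after adding one point.

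Indeed, a Boolean combination of $s$ balls and half-spaces has at most $C(1+s)^d$ components. This is the standard bound for sign conditions of $s$ polynomials of bounded degree \cite[Chapter 7]{bpr}. We apply it to the intersection of $A\cap Q$ with the cube.

\smallskip\noindent\textbf{(G2)} Let $\mathcal C$ be a component of $A(\om)\cap Q$. If $A(\om)$ and $A(\om')$ agree on an open set containing the closure of $\mathcal C$, then $\mathcal C$ is a component of $A(\om')\cap Q$.

Indeed, there are finitely many components, so $\mathcal C$ is open and closed in $A(\om)\cap Q$. Both properties can be checked inside the given open set.

\begin{lemma}[Boundary components detect instability]\label{detect_lem}
Let $B(x,T)\su Q^\circ$. Then $D_xN\le0$ if $A=U_{\dd}$, and $D_xN\ge0$ if $A=V_{\bb}$. If moreover $x\in Q_R(o)$ and $D_xN(\om)=0$, then $x$ is $4R$-stable for $F_{A,A_0}$ in $\om$.
\end{lemma}
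\begin{proof}
We may take $\om$ finite. Label the pairs belonging to $\om\sm\{x\}$ and $\om\cup\{x\}$ as $(A^\pm,A_0^\pm)$, in such a way that $A^-\su A^+$ and $A_0^-\su A_0^+$. The two pairs agree outside $B(x,T)$, and in particular on $\pa Q$.

Every blank boundary component of the larger pair contains at least one boundary component of the smaller pair, and all those it contains are blank. Hence $N^+\le N^-$, which is the claim on signs. If $N^+=N^-$, then inclusion is a bijection between the blank boundary components of the two pairs. Corresponding components then have the same trace on $\pa Q$.

Write $F_{A,A_0}=F^{\rm in}+F^{\rm out}$, where $F^{\rm in}$ counts the blank components of $A\cap Q$ that avoid $\pa Q$. These are exactly the blank components of $A$ contained in $Q^\circ$. The other components of $A$ arise by gluing boundary components to components of $A\sm Q^\circ$ along common points of $\pa Q$, because all these pieces are closed in $A$ and finite in number.

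To compute $F^{\rm out}$, form the intersection graph of the components of $A\sm Q^\circ$ and the traces of the blank boundary components. Call a component of $A\sm Q^\circ$ \emph{bad} if it meets $A_0$, or if it contains a point of $\pa Q$ that lies in none of these traces. Then $F^{\rm out}$ is the number of components of the graph without a bad vertex. So it is determined by the traces and by the pair $(A,A_0)$ outside $Q^\circ$.

Therefore $D_xN(\om)=0$ implies $D_xF_{A,A_0}(\om)=D_xF^{\rm in}(\om)$. Both $D_xN$ and $D_xF^{\rm in}$ depend only on the points in $Q_{2R+T}(o)\su Q_{4R}(x)$, which proves stability.
\end{proof}

\begin{lemma}[Semiconvexity]\label{convex_lem}
Let $g(\tau)$ be the expectation of $N$ at intensity $e^\tau$. For $\tau\le1+\log\la$,
$$0\le g(\tau)\le CR^{d-1}\qquad\text{and}\qquad g''(\tau)\ge-CR^d.$$
\end{lemma}
\begin{proof}
The first bound follows from (G1) by covering $\pa Q$ with unit cubes.

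For a component $\mathcal C$ of $A\cap Q$, let $S(\mathcal C)$ be the union of the closed unit lattice cubes $P$ such that $P+[-T-1,T+1]^d$ meets $\mathcal C$. Only finitely many sets $S$ arise in this way. Let $N_S$ be the number of blank boundary components with $S(\mathcal C)=S$, so that $N=\sum_SN_S$.

On the open $1$-neighborhood of $\mathcal C$, the sets $A$ and $A_0$ are determined by the points in $S(\mathcal C)$. By (G2), two configurations that agree in $S$ therefore have the same components counted by $N_S$. Conditioning on the number $j$ of points in $S$ gives
$$\E_{e^\tau}[N_S]=\sum_{j\ge0}a_{S,j}\exp(j\tau-e^\tau|S|),$$
where the coefficients $a_{S,j}\ge0$ do not depend on $\tau$. As $N_S$ has polynomial growth, we may differentiate term by term. The function $\phi(\tau)=\exp(j\tau-e^\tau|S|)$ satisfies
$$\phi''=\big((j-e^\tau|S|)^2-e^\tau|S|\big)\phi\ge-e^\tau|S|\phi.$$
Hence $g''(\tau)\ge-e^\tau\,\E_{e^\tau}\big[\sum_{\mathcal C}|S(\mathcal C)|\big]$, where the sum runs over the blank boundary components. At most $CR^d$ unit cubes occur. By (G1), each of them occurs for at most $C$ components on average.
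\end{proof}

\begin{proof}[Proof of Proposition \ref{comp_prop}]
Put $\tau=\log\la$ and $s=R^{-1/2}$. By Lemma \ref{convex_lem} and Taylor's formula,
$$CR^{d-1}\ge g(\tau\pm s)\ge\pm sg'(\tau)-CR^ds^2.$$
Thus $|g'(\tau)|\le CR^{d-1/2}$. By \eqref{russo_eq}, we have $g'(\tau)=\la\int_{Q_{2R+T}(o)}\E[D_xN]\d x$.

By (G2), adding $x$ affects only the components that meet $Q_{T+1}(x)$. So $\E|D_xN|\le C$ by (G1), and the points $x$ with $B(x,T)\not\su Q^\circ$ contribute $O(R^{d-1})$ to the integral. For all other $x$, the integer $D_xN$ has one fixed sign by Lemma \ref{detect_lem}. It follows that
$$\int_{Q_R(o)}\P(D_xN\ne0)\d x\le CR^{d-1/2}.$$
By Lemma \ref{detect_lem} and stationarity, the left-hand side is at least $(2R)^d$ times the probability in the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{rank_prop}}
We replace the boundary components by a subspace. Let $\Gamma(\om)$ be the span of the simplices of $L_{(T,T,1)}(\om\cap Q)$ of dimension at most $q$ whose support consists of points within distance $2T$ of $\R^d\sm Q$. Put
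$$N(\om):=\dim\big(\W(\om\cap Q)\cap\Gamma(\om)\big).$$

\begin{proof}[Proof of Proposition \ref{rank_prop}]
The functional $N$ is increasing in $\om$. It is bounded by the sum of $Y_y$ over the points $y$ in the boundary layer, so $\E[N]\le CR^{d-1}$. By \eqref{russo_eq},
$$\int_0^\la\int_{Q_R(o)}\P_{\la'}(D_xN\ne0)\d x\d\la'\le\E_\la[N]\le CR^{d-1}.$$
By stationarity, it remains to show that $x\in Q_R(o)$ is $4R$-stable whenever $D_xN=0$.

Let $\om\not\ni x$ be finite, and put $\W_Q:=\W(\om\cap Q)$. Adding $x$ does not change $\Gamma$, and $N=\dim\W_Q+\dim\Gamma-\dim(\W_Q+\Gamma)$. Therefore
$$D_xN(\om)=\dim\big(\W_x\cap(\W_Q+\Gamma)\big)-\dim(\W_x\cap\W_Q).$$
Consider the linear projection that deletes all simplices whose support is not contained in $Q$. It fixes every vector of $\W_x$ and of $\W_Q$. Any remaining generator of $\W(\om)$ comes from a simplex with a point outside $Q$ in its support, so it is mapped into $\Gamma$. Hence
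$$\W_x\cap\W_Q\su\W_x\cap\W(\om)\su\W_x\cap(\W_Q+\Gamma).$$
If $D_xN(\om)=0$, the three spaces coincide, and \eqref{cost_eq} gives $D_x\dim\W(\om)=D_x\dim\W(\om\cap Q)$. Since $D_xN$ depends only on the points in $Q\su Q_{4R}(x)$, this proves stability.
\end{proof}

\section{Proof of Theorems \ref{main_thm} and \ref{all_thm}}\label{fclt_sec}

We first state two auxiliary results and deduce the theorems from them.

\begin{proposition}[Marginals and $L^p$-convergence]\label{fidi_prop}
The covariances of $\zeta_n$ converge, and its finite-dimensional distributions converge to the centered normal laws with the limiting covariances. Moreover, the assertion of Theorem \ref{all_thm}(2) holds.
\end{proposition}

\begin{proposition}[Tightness from stabilization]\label{tight_prop}
Let the marks be uniform on $[0,1]$. Let $I\su\II$ and $\kappa<\infty$ satisfy $\pi_R(t)\le\kappa R^{-1/2}$ for all $t\in I$ and $R\ge1$. Then the uniform CLT holds on $I$, and the limit has continuous paths.
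\end{proposition}

\begin{proof}[Proof of Theorems \ref{main_thm} and \ref{all_thm}]
Theorem \ref{all_thm}(2) is part of Proposition \ref{fidi_prop}. For the other statements, suppose first that the marks are uniform on $[0,1]$. Then Theorem \ref{main_thm} follows from Theorem \ref{stab_thm}(1) and Proposition \ref{tight_prop}.

Since $\pi_R$ is monotone in $R$, Proposition \ref{tight_prop} also applies to the Borel set
$$I(\kappa):=\{t\in\II\colon\pi_{2^j}(t)\le\kappa2^{-j/2}\text{ for all }j\ge0\}.$$
By Markov's inequality and Theorem \ref{stab_thm}(2),
$$\big|\{\theta\in[0,1]\colon\theta t\notin I(\kappa)\}\big|\le\sum_{j\ge0}\frac{C2^{-j}}{\kappa2^{-j/2}}\le\frac C\kappa.$$
Taking $\kappa$ large proves Theorem \ref{all_thm}(1).

Now let the marks have an arbitrary distribution function $F_M$. Realize them as $M_i=F_M^{-1}(M_i')$ with $M_i'$ uniform on $[0,1]$. Then $M_i\le m$ if and only if $M_i'\le F_M(m)$. So $\zeta_n=\zeta_n'\circ\Phi$, where $\zeta_n'$ belongs to the uniform marks and $\Phi\colon\II\to\II$ applies $F_M$ to $b_2$ and $d_2$. Composition with $\Phi$ is a continuous linear map $\ell^\infty(I)\to\ell^\infty(\Phi^{-1}(I))$. Moreover, $\Phi$ commutes with $t\mapsto\theta t$, preserves the diagonal, and is continuous if there are no atoms. All claims therefore follow from the continuous mapping theorem.
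\end{proof}

\subsection{Proof of Proposition \ref{fidi_prop}}
Fix an integer $\ell\ge1$ and consider the $\lfloor n/\ell\rfloor^d$ cubes $P$ of the grid $\ell\Z^d$ that lie in $[0,n]^d$. Put
$$\zeta_{n,\ell}^t:=n^{-d/2}\sum_P\big(\beta^t(X\cap P)-\E[\beta^t(X\cap P)]\big).$$
Up to a factor tending to $1$, this is a normalized sum of independent copies of $\zeta_\ell$.

\begin{proof}[Proof of Proposition \ref{fidi_prop}]
Apply \eqref{mom_eq} with $p=2$ to $\zeta_n^t-\zeta_{n,\ell}^t$, followed by the Mecke formula. If $Q_{\sqrt\ell}(x)$ lies in one of the cubes $P$, then
$$\|D_x\beta^t(\Xn)-D_x\beta^t(X\cap P)\|_2\le2w_{\sqrt\ell}(t).$$
The other points $x$ fill a fraction $O(\ell^{-1/2}+\ell/n)$ of the window, and there the add-one costs are bounded by $Y_x$. By Lemma \ref{weak_lem},
\begin{equation}\label{block_eq}
e_\ell(t):=\limsup_{n\to\infty}\|\zeta_n^t-\zeta_{n,\ell}^t\|_2\le C\big(w_{\sqrt\ell}(t)+\ell^{-1/4}\big)\to0\qquad(\ell\to\infty).
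\end{equation}
Let $s_n$ be the standard deviation of a fixed linear combination of values of $\zeta_n$. By \eqref{block_eq}, $\limsup_n|s_n-s_\ell|\to0$ as $\ell\to\infty$, so $s_n$ converges. The same combination of values of $\zeta_{n,\ell}$ converges in law to $N(0,s_\ell^2)$. The first assertion now follows from \eqref{block_eq}, the approximation theorem \cite[Theorem 3.2]{bill} and the Cram\'er--Wold device.

For the second assertion we may assume that $p\ge2$. By \eqref{mom_eq} and the bound $|D_x\beta^t|\le Y_x$, all moments of $\zeta_n^t$ and $\zeta_{n,\ell}^t$ are bounded uniformly in $n,\ell,t$. The Cauchy--Schwarz inequality thus gives $\E|\zeta_n^t-\zeta_{n,\ell}^t|^p\le C\|\zeta_n^t-\zeta_{n,\ell}^t\|_2$. By the reverse Fatou lemma and dominated convergence,
$$\limsup_{n\to\infty}\E\|\zeta_n-\zeta_{n,\ell}\|_{L^p(\mu)}^p\le C\int e_\ell\d\mu\to0\qquad(\ell\to\infty).$$
In $L^p(\mu)$ with $2\le p<\infty$, centered iid elements with square-integrable norm satisfy the CLT \cite{hp}. So for each $\ell$, the sequence $\zeta_{n,\ell}$ converges to a centered Gaussian law. It follows that the laws of $\zeta_n$ form a Cauchy sequence in the Prokhorov metric. Their limit is a weak limit of centered Gaussian laws, and hence is centered Gaussian.
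\end{proof}

\subsection{Proof of Proposition \ref{tight_prop}}
In this subsection the marks are uniform on $[0,1]$, and constants may depend on $\kappa$. We equip $\II\su\R^6$ with the maximum norm. Indices at distance less than $1$ have the same cover depths. For $\de\le1$, every subset of $\II$ has a $\de$-net with at most $C\de^{-4}$ points.

Call $y\in\om$ \emph{$(t,\de)$-sensitive in $\om$} if its mark is within $\de$ of $b_2$ or $d_2$, or if $y$ belongs to a set $\vp\su\om$ with $2\le\#\vp\le h$ for which $r(\vp)$ is within $\de$ of $b_1$ or $d_1$. Let $|t-t'|\le\de\le1/2$. A simplex that gives a generator in \eqref{rank_eq} for only one of $t,t'$ has a sensitive point in its support. Hence
\begin{equation}\label{sens_eq}
|\beta^t(\om)-\beta^{t'}(\om)|\le\sum_{y\in\om}Y_y\one\{y\text{ is $(t,\de)$-sensitive in }\om\}.
\end{equation}
By scaling, the set of $(y_1,\dots,y_j)$ with $r(\{o,y_1,\dots,y_j\})\le r$ has volume $c_jr^{dj}$, with $c_j<\infty$. This is Lipschitz on $[0,T+1]$, so a first-moment bound gives
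\begin{equation}\label{sensp_eq}
\P\big(o\text{ is $(t,\de)$-sensitive in }X\cup\{o\}\big)\le C\de.
\end{equation}

\begin{lemma}[Sums over local events]\label{local_lem}
Let $R\ge2T$. Let $E_x$ be a property determined by $x$ and $(\Xn\sm\{x\})\cap Q_R(x)$, and put $\e:=n^{-d}\int_{[0,n]^d}\P(E_x)\d x$. Then, for $p\ge1$,
$$\Big\|\sum_{x\in\Xn}Y_x^2\one_{E_x}\Big\|_p\le C\big(n^d\e^{3/4}+R^dn^{d/p}\big).$$
\end{lemma}
\begin{proof}
Let $\Psi_z$ be the contribution of the unit cube at $z\in\Z^d$. Then $\|\Psi_z\|_p\le C$. The cubes split into at most $CR^d$ classes, within each of which the $\Psi_z$ are independent. For each class, Rosenthal's inequality for nonnegative variables \cite{rosenthal} gives
$$\Big\|\sum_z\Psi_z\Big\|_p\le C\sum_z\E[\Psi_z]+C\Big(\sum_z\E[\Psi_z^p]\Big)^{1/p}\le C\sum_z\E[\Psi_z]+Cn^{d/p}.$$
Now sum over the classes. The total expectation is at most $Cn^d\e^{3/4}$ by the Mecke formula and H\"older's inequality.
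\end{proof}

\begin{lemma}[Reduction to a net]\label{net_lem}
For all $\la,T,q$,
$$\E\Big[\sup\big\{|\zeta_n^t-\zeta_n^{t'}|\colon t,t'\in\II,\ |t-t'|\le2n^{-d}\big\}\Big]\to0.$$
\end{lemma}
\begin{proof}
Take an $n^{-d}$-net of $\II$ with at most $Cn^{4d}$ points. For a net point $t_0$, let $\Sigma(t_0)$ be the right-hand side of \eqref{sens_eq} with $t=t_0$, $\de=3n^{-d}$ and $\om=\Xn$. By \eqref{sensp_eq} and Lemma \ref{local_lem} with $R=2T+2$, we have $\|\Sigma(t_0)\|_{32}\le Cn^{d/4}$. Thus $\E[\max_{t_0}\Sigma(t_0)]\le Cn^{d/8+d/4}=o(n^{d/2})$.

Any pair $t,t'$ as in the statement lies within $\de$ of one net point. So $|\beta^t(\Xn)-\beta^{t'}(\Xn)|\le2\max_{t_0}\Sigma(t_0)$, and taking expectations bounds the difference of the means as well.
\end{proof}

In the next bound it is essential that the exponent does not depend on $p$.

\begin{lemma}[Moment bound]\label{incr_lem}
Let $I$ be as in Proposition \ref{tight_prop}, let $p\ge4$, and put $\gamma:=1/(32d)$. If $n^{-d}\le\de\le1/2$ and $t,t'\in I$ satisfy $|t-t'|\le\de$, then $\|\zeta_n^t-\zeta_n^{t'}\|_p\le C\de^\gamma$.
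\end{lemma}
\begin{proof}
Put $R:=2T\de^{-1/(4d)}$ and $\om_x:=(\Xn\cup\{x\})\cap Q_R(x)$. Let $E_x$ be the event that at least one of the following fails.
\begin{enumerate}
\item The cube $Q_R(x)$ lies in $[0,n]^d$.
\item The point $x$ is $R$-stable in $\Xn$ for both $\beta^t$ and $\beta^{t'}$.
\item No point of $\om_x$ is $(t,\de)$-sensitive in $\om_x$.
\end{enumerate}
Outside $E_x$, we use stability and apply \eqref{sens_eq} to $\om_x$ and to $\om_x\sm\{x\}$. This gives
$$D_x\beta^t(\Xn)=D_x\beta^t(\om_x)=D_x\beta^{t'}(\om_x)=D_x\beta^{t'}(\Xn).$$
Hence $|D_x(\beta^t-\beta^{t'})(\Xn)|\le2Y_x\one_{E_x}$. By the hypothesis on $I$, the Mecke formula, \eqref{sensp_eq} and $1/n\le\de^{1/d}$, the number $\e$ in Lemma \ref{local_lem} satisfies
$$\e\le C\big(R/n+R^{-1/2}+R^d\de\big)\le C\de^{1/(8d)}.$$
Now \eqref{mom_eq} and Lemma \ref{local_lem} with exponent $p/2\ge2$ yield
$$\|\zeta_n^t-\zeta_n^{t'}\|_p^2\le C\big(\e^{3/4}+R^dn^{-d/2}\big)\le C\big(\de^{3/(32d)}+\de^{1/4}\big)\le C\de^{2\gamma},$$
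as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tight_prop}]
For $j\ge2$, take a $2^{-j}$-net of $I$ that consists of at most $C2^{4j}$ points of $I$. Let $t_j$ be a net point nearest to $t$. Let $J$ be the largest integer with $2^{-J}\ge n^{-d}$.

There are at most $C2^{8j}$ pairs $(t_j,t_{j+1})$, and each has distance at most $2^{1-j}$. For $j<J$, Lemma \ref{incr_lem} with $p=16/\gamma$ gives
$$\E\Big[\sup_{t\in I}|\zeta_n^{t_{j+1}}-\zeta_n^{t_j}|\Big]\le C2^{8j/p}2^{-\gamma j}=C2^{-\gamma j/2}.$$
Lemma \ref{net_lem} controls the last step, from $t_J$ to $t$. Summing, we obtain for each $j\ge2$ that
$$\limsup_{n\to\infty}\E^*\Big[\sup_{t\in I}|\zeta_n^t-\zeta_n^{t_j}|\Big]\le C2^{-\gamma j/2},$$
where $\E^*$ denotes outer expectation. This is the finite-partition criterion for asymptotic tightness. Together with Proposition \ref{fidi_prop}, it gives the uniform CLT \cite[Theorems 1.5.4 and 1.5.6]{vw}.

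A tight Gaussian process has paths that are continuous for its $L^2$-semimetric \cite[Example 1.5.10]{vw}. By Lemma \ref{incr_lem}, this semimetric is at most $C|t-t'|^\gamma$ when $|t-t'|\le1/2$. So the limit has continuous paths.
\end{proof}

\section{Proof of Theorem \ref{curve_thm}}\label{curve_sec}

With one parameter, monotonicity can replace a rate of stabilization. Choose $T$ larger than the radii under consideration and write $L_r:=L_{(r,T,k)}$. Since $\beta^r=\dim Z_q(L_r)+\dim Z_{q+1}(L_r)-\dim C_{q+1}(L_r)$, we have $D_x\beta^r=f_x(r)-g_x(r)$, where
$$f_x(r):=D_x\big(\dim Z_q(L_r)+\dim Z_{q+1}(L_r)\big),\qquad g_x(r):=D_x\dim C_{q+1}(L_r).$$
Both functions take values in $[0,Y_x]$ and are nondecreasing in $r$. For $g_x$ this is clear. For $f_x$, let $x\notin\om$ and $r\le r'$. The map
$$Z_j(L_r(\om\cup\{x\}))/Z_j(L_r(\om))\to Z_j(L_{r'}(\om\cup\{x\}))/Z_j(L_{r'}(\om))$$
is injective, because a cycle in $L_{r'}(\om)$ does not involve $x$.

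By Lemma \ref{weak_lem}, the values of $f_o(r)$ and $g_o(r)$ in $X\cap Q_R(o)$ have limits $f(r)$ and $g(r)$ as $R\to\infty$. The function $\E[g(r)]$ is continuous, by the volume computation preceding \eqref{sensp_eq}. The function $\E[f(r)]$ is nondecreasing. It is continuous at $0$, since $f(r)=f(0)$ when $X\cap B(o,2r)=\es$. Put $\alpha_\la(r):=\E[f(r)-g(r)]$. Scaling and Lemma \ref{weak_lem} give
\begin{equation}\label{alpha_eq}
\alpha_{\la\theta^d}(r)=\alpha_\la(\theta r)\quad(\theta>0),\qquad n^{-d}\int_{[0,n]^d}\E[D_x\beta^r(\Xn)]\d x\to\alpha_\la(r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{curve_thm}]
By \eqref{russo_eq}, \eqref{alpha_eq} and dominated convergence, $\bar\beta(r)$ exists and equals $\int_0^\la\alpha_{\la'}(r)\d\la'$. For $r>0$, scaling turns this into
$$\bar\beta(r)=\la d\,r^{-d}\int_0^ru^{d-1}\alpha_\la(u)\d u.$$
So $\bar\beta$ has one-sided derivatives, and they differ by $\la d/r$ times the jump of $\E[f]$ at $r$. Thus $\mathcal E$ is the set of discontinuities of the monotone function $\E[f]$, or equivalently of $\alpha_\la$. In particular, it is at most countable.

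\smallskip\noindent\textbf{Part (1).} Evaluating all terms in $\Xn$, put
$$v_n(r):=n^{-d}\sum_{x\in\Xn}Y_x\big(f_x(r)+g_x(r)\big).$$
We claim that $v_n(r)\to v(r):=\la\E[Y_o(f(r)+g(r))]$ in $L^2$ for each $r$. Evaluate the summand at $x$ in $X\cap Q_R(x)$ instead of $\Xn$. By the Mecke formula and Lemma \ref{weak_lem}, the resulting $L^1$-error tends to $0$ as first $n\to\infty$ and then $R\to\infty$. For fixed $R$, the modified average has variance $O(n^{-d})$ by finite-range dependence. Its mean tends to $v(r)$ as $R\to\infty$. This gives convergence in $L^1$, and the claim follows because $v_n(r)$ is bounded in $L^4$.

The processes $f$ and $g$ are monotone and have continuous means on $[r_0,r_1]$. So they are continuous in probability there, and $v$ is continuous by dominated convergence.

Let $S^u(r):=n^{-d/2}\sum_x\xi_x^uD_x\beta^r(\Xn)$. For $r\le r'$ we have
$$(D_x\beta^{r'}-D_x\beta^r)^2\le Y_x\big((f_x+g_x)(r')-(f_x+g_x)(r)\big).$$
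Hence, by \eqref{mz_eq},
$$\E\big[|S^u(r')-S^u(r)|^4\,\big|\,\Xn\big]\le C\|\xi^u\|_4^4\big(v_n(r')-v_n(r)\big)^2.$$
We now use M\'oricz's inequality \cite[Theorem 1]{moricz}. It states that if $\E|S_j-S_i|^4\le(c_j-c_i)^2$ for all $0\le i<j\le l$ and a nondecreasing sequence $(c_j)$, then $\E[\max_j|S_j-S_0|^4]\le C(c_l-c_0)^2$ with an absolute constant.

Take an equidistant partition $r_0=s_0<\dots<s_l=r_1$ and a finite set $H\su[r_0,r_1]$ containing it. Apply \eqref{rand_eq} with $p=4$ and the seminorm
$$|\phi|:=\max_i\max_{r\in H\cap[s_{i-1},s_i]}|\phi(r)-\phi(s_{i-1})|$$
on $\R^H$. Then apply M\'oricz's inequality on each interval, conditionally on $\Xn$. The resulting bound does not depend on $H$. Letting $H$ increase to a dense set and using right-continuity, we get
$$\E\Big[\max_i\sup_{r\in[s_{i-1},s_i]}|\zeta_n^r-\zeta_n^{s_{i-1}}|^4\Big]\le C\sum_i\E\big[(v_n(s_i)-v_n(s_{i-1}))^2\big].$$
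As $n\to\infty$, the right-hand side tends to $C\sum_i(v(s_i)-v(s_{i-1}))^2$. This tends to $0$ with the mesh, since $v$ is continuous and monotone. So $\zeta_n$ is asymptotically equicontinuous, and Proposition \ref{fidi_prop} completes the proof of (1).

\smallskip\noindent\textbf{Part (2).} Suppose that $(\zeta_n)_n$ is tight in $D[r_0,r_1]$. By Lemma \ref{net_lem}, the largest jump of $\zeta_n$ tends to $0$ in probability. Hence every subsequential limit $\mathcal Z$ has continuous paths \cite[Theorem 13.4]{bill}. It is Gaussian by Proposition \ref{fidi_prop}, and therefore continuous in $L^2$.

The Mecke formula gives $\Cov(\beta^r(\Xn),\#\Xn)=\la\int_{[0,n]^d}\E[D_x\beta^r(\Xn)]\d x$. By \eqref{alpha_eq}, the Cauchy--Schwarz inequality and the convergence of covariances,
$$\sqrt\la\,|\alpha_\la(r)-\alpha_\la(r')|\le\|\mathcal Z^r-\mathcal Z^{r'}\|_2.$$
So $\alpha_\la$ is continuous on $(r_0,r_1)$, and this interval does not meet $\mathcal E$.

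\smallskip\noindent\textbf{Part (3).} For $\la'\le2\la$, the definition of stability and the Cauchy--Schwarz inequality give
$$\big|\alpha_{\la'}(r)-\E_{\la'}[D_o\beta^r(X\cap Q_R(o))]\big|\le C\pi_R^{\la'}(r)^{1/2}.$$
For fixed $R$, both the expectation and $\pi_R^{\la'}(r)$ involve only a bounded region, so they are continuous in $\la'$. Therefore
$$\limsup_{\la'\to\la}|\alpha_{\la'}(r)-\alpha_\la(r)|\le2C\pi_R^\la(r)^{1/2},$$
and the right-hand side tends to $0$ as $R\to\infty$. By \eqref{alpha_eq}, the function $\alpha_\la$ is continuous at $r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{akn} M.~Aizenman, H.~Kesten, C.~M.~Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111, 1987.
\bibitem{bpr} S.~Basu, R.~Pollack, M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. 2nd ed., Springer, 2006.
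\bibitem{bkrr} U.~Bauer, M.~Kerber, F.~Roll, A.~Rolle. A unified view on the functorial nerve theorem and its variations. \emph{Expo. Math.} 41, 2023.
\bibitem{bill} P.~Billingsley. \emph{Convergence of Probability Measures}. 2nd ed., Wiley, 1999.
\bibitem{bchs} C.~A.~N.~Biscio, N.~Chenavier, C.~Hirsch, A.~M.~Svane. Testing goodness of fit for point processes via topological data analysis. \emph{Electron. J. Stat.} 14, 2020.
\bibitem{bh} M.~B.~Botnan, C.~Hirsch. On the consistency and asymptotic normality of multiparameter persistent Betti numbers. arXiv:2109.05513.
\bibitem{cerf} R.~Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. \emph{Ann. Probab.} 43, 2015.
\bibitem{cs} S.~Chatterjee, S.~Sen. Minimal spanning trees and Stein's method. \emph{Ann. Appl. Probab.} 27, 2017.
\bibitem{grimmett} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
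\bibitem{hst} Y.~Hiraoka, T.~Shirai, K.~D.~Trinh. Limit theorems for persistence diagrams. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{hl} C.~Hirsch, R.~Lachi\`eze-Rey. Functional central limit theorem for topological functionals of Gaussian critical points. arXiv:2411.11429.
\bibitem{hp} J.~Hoffmann-J{\o}rgensen, G.~Pisier. The law of large numbers and the central limit theorem in Banach spaces. \emph{Ann. Probab.} 4, 1976.
\bibitem{ivv} P.~Ivanisvili, R.~van Handel, A.~Volberg. Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192, 2020.
\bibitem{kh} J.~Krebs, C.~Hirsch. Functional central limit theorems for persistent Betti numbers on cylindrical networks. \emph{Scand. J. Stat.} 49, 2022.
\bibitem{kp} J.~Krebs, W.~Polonik. On the asymptotic normality of persistent Betti numbers. \emph{Adv. in Appl. Probab.}, 2025. arXiv:1903.03280.
\bibitem{lp} G.~Last, M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
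\bibitem{moricz} F.~M\'oricz. Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35, 1976.
\bibitem{ot} T.~Owada, A.~M.~Thomas. Limit theorems for process-level Betti numbers for sparse and critical regimes. \emph{Adv. in Appl. Probab.} 52, 2020.
\bibitem{penrose} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{py} M.~Penrose, J.~E.~Yukich. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11, 2001.
\bibitem{rosenthal} H.~P.~Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.} 8, 1970.
\bibitem{sy} P.~Skraba, D.~Yogeshwaran. Central limit theorem for Euclidean minimal spanning acycles. arXiv:2205.12348.
\bibitem{tada} S.~Tada. Central limit theorems for persistent Betti numbers. arXiv:2609.06510.
\bibitem{to} A.~M.~Thomas, T.~Owada. Functional limit theorems for the Euler characteristic process in the critical regime. \emph{Adv. in Appl. Probab.} 53, 2021.
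\bibitem{trinh} K.~D.~Trinh. On central limit theorems in stochastic geometry for add-one cost stabilizing functionals. \emph{Electron. Commun. Probab.} 24, 2019.
\bibitem{vw} A.~W.~van der Vaart, J.~A.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{ysa} D.~Yogeshwaran, E.~Subag, R.~J.~Adler. Random geometric complexes in the thermodynamic regime. \emph{Probab. Theory Related Fields} 167, 2017.
\end{thebibliography}

\end{document}
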